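# Quantum simulation of jet quenching in a dynamical gluon plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum algorithms for the momentum broadening of a jet take the medium as an input, usually a classical random field whose correlator already fixes the leading value of $\hat q$. To predict $\hat q$, the plasma itself must be prepared in the quantum computer.

We do this for $SU(N_c)$ lattice Yang–Mills theory in 3+1 dimensions. At any fixed lattice resolution and sufficiently weak coupling $g$, we prove that a circuit of polynomial size turns one time slice of a random Euclidean lattice configuration into the quantum thermal state, Gauss's law included. The box may be as large as any power of $1/g$ in thermal units, so it contains the non-perturbative magnetic scale. As a result, $\hat q$ can be obtained from Euclidean configurations in polynomial time, with no model for the medium and with radiation and medium response included in the evolution.

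## 1 Introduction

A hard parton crossing the quark gluon plasma gains transverse momentum squared at a rate $\hat q$. Barata and Salgado [1] showed how to extract this parameter from the quantum simulation of one parton moving through stored configurations of a classical stochastic field. Later work developed the color dynamics, added radiation and higher Fock sectors [2], or replaced the field by a bath with prescribed correlators [3]. In all these cases the medium is a model supplied by the user. Energy loss with dynamical gauge fields has been studied in 1+1 dimensions [4].

In 3+1 dimensions the real-time evolution of the gauge field is known to be efficient [5], and the obstacle is the thermal initial state. General Gibbs samplers have polynomial guarantees when the temperature exceeds the local interaction strength [6]. At lattice spacing $a$ this means $T\gtrsim 1/(g^2a)$, whereas resolving thermal gluons requires $T\ll1/a$. The proposal closest to ours is that of Harmalkar, Lamm and Lawrence [7], who pass Euclidean configurations to a quantum processor. Its signal-to-noise ratio decays exponentially with the volume. Euclidean data have also been used to fit variational states of scalar fields [8].

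We remove this exponential cost at weak coupling. As in [1], the input is an ensemble of classical configurations, but it is now the standard Wilson ensemble. Each configuration is converted into a pure state of the gluon field, and the unweighted average of these states is the thermal state. They are White's minimally entangled typical thermal states [9], which have been applied to $\mathbb Z_2$ gauge theories [10]. Our contribution is to prove that they can be prepared in polynomial time for a non-Abelian plasma. To our knowledge, no such guarantee was available in this regime.

The physical idea is that of dimensional reduction [11]. The non-perturbative modes are static, so fixing one time slice freezes them. The remaining modes are massive, through either their Matsubara frequency or Debye screening. We turn this picture into a convexity statement for the full action.

## 2 Theoretical set up

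We first describe the parton and the plasma, and then state the result and outline the algorithm.

### 2.1 Parton evolution in a dynamical plasma

Let $G=SU(N_c)$, with Lie algebra $\mathfrak g$. Space is a periodic lattice of $N_s^3$ sites, with $N_s$ a power of two. Each link $b=(v,w)$ carries $U_b\in G$, and gauge transformations act as $(U^k)_b=k_vU_bk_w^{-1}$. We write $|\cdot|$ for the Hilbert–Schmidt norm and $\|\cdot\|$ for its $\ell^2$ sum over the lattice.

A parton of energy $\omega\ge1/a$, in a fixed color representation, moves by the covariant shifts $(\mathsf S_i\psi)(v)=U_{(v,v+\hat\imath)}\psi(v+\hat\imath)$. The Hamiltonian is

$$
H=\frac{g^2}{2a}\mathcal K+\frac{\mathcal V(U)}{g^2a}+\frac{\mathsf S_3-\mathsf S_3^\dagger}{2ia}+\frac{\Pi^2}{2\omega},\qquad \Pi^2=\frac1{a^2}\sum_{i=1,2}(2-\mathsf S_i-\mathsf S_i^\dagger). \tag{1}
$$

Here $\mathcal K$ is the sum of the link Casimir operators, and $\mathcal V(U)=\sum_p|U_p-1|^2$ is a sum over plaquettes. The first two terms form the Kogut–Susskind Hamiltonian [12]. The last two discretize $-iD_3-D_\perp^2/2\omega$, the temporal-gauge counterpart of the Hamiltonian of [1]. The field is now an operator, so the parton can radiate and deposit energy.

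The parton is injected at $t=0$ in a given wave packet. It forms a singlet with a static partner at the production point, to which it is joined by Wilson lines along a fixed spanning tree. This preserves Gauss's law. We define

$$
\hat q=\frac{\langle\Pi^2\rangle_{t=L}-\langle\Pi^2\rangle_{t=0}}{L}. \tag{2}
$$

Before the injection, the plasma is in the thermal state of Wilson's theory with $N_\tau=2n$ Euclidean steps of length $\sigma a$, so that $T=1/(N_\tau\sigma a)$. With $\lambda^2=g^2\sigma/2$, the transfer matrix $\mathbb T$ [12] has kernel $e^{-h}$, where

$$
h(U,U')=\frac1{2\lambda^2}\Big[\|U'-U\|^2+\frac{\sigma^2}{2}\big(\mathcal V(U)+\mathcal V(U')\big)\Big].
$$

The state is $\rho=P_G\mathbb T^{2n}/Z$, where $P_G$ averages over gauge transformations.

### 2.2 The quantum simulation algorithm

**Theorem.** *Fix $N_c\ge2$, an even $N_\tau\ge4$ and $0<\sigma\le1$. There are constants $g_0,\kappa>0$ such that the following holds whenever $g\le g_0$, $0<\varepsilon<1$ and*

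$$
\Lambda^\kappa\le\min(1/g,\,N_s),\qquad \Lambda\equiv10\log\frac{N_s}{g\varepsilon}. \tag{3}
$$

*(i) Given one time slice drawn from the Wilson ensemble, a classical randomized algorithm constructs, in time $\mathrm{poly}(N_s,1/g,1/\varepsilon)$, a quantum circuit whose average output is within trace distance $\varepsilon$ of $\rho$.*

*(ii) Given $O(\varepsilon^{-2})$ independent slices, $a^2L\hat q$ can be estimated to within $\varepsilon$, with probability at least $2/3$, using $\mathrm{poly}(N_s,L/a,1/g,1/\varepsilon)$ gates.*

Both $aT$ and $\sigma$ may be as small as desired. For any $p>0$, condition (3) allows $N_s\sim1/\varepsilon\sim g^{-p}$ once $g$ is small. The box can therefore far exceed both the magnetic length $1/(g^2T)$ and the transport length $1/(g^4T)$.

The algorithm has the same five stages as that of [1]:

1. **Input**: one time slice $c$ of a Euclidean configuration.
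2. **Digitization**: each group variable is stored as the label of a small cell of $G$.
3. **Initial state preparation**: we create a superposition of all Euclidean histories through $c$, and then erase everything except the slice opposite to $c$.
4. **Time evolution**: we inject the parton and apply $e^{-iHL}$.
5. **Measurement**: we perform Hadamard tests of $\mathsf S_1$ and $\mathsf S_2$.

## 3 Quantum simulating the plasma and the parton

We now go through these stages, which proves the theorem. Constants in $O(\cdot)$ and $\lesssim$ may depend on the fixed parameters.

**Input.** A half history $y=(k,U_1,\dots,U_{n-1})$ joins $U_0=c^k$ to a slice $U_n=x$, with weight $w(y;c,x)=\exp[-\sum_{t<n}h(U_t,U_{t+1})]$. Its Haar integral is

$$
\Psi(x,c)=\int dy\,w(y;c,x)=\langle x|P_G\mathbb T^n|c\rangle .
$$

Two halves make up the thermal circle. Thus $\mu(c,x,y,y')=w(y;c,x)\,w(y';c,x)/Z$ is the Wilson measure, in the gauge where the only non-trivial temporal links are $k$ and $k'$. Let $\Phi_c$ be the wave function $\Psi(\cdot,c)$, normalized to one. Then

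$$
\rho=\int dc\,\mu(c)\,|\Phi_c\rangle\langle\Phi_c|,\qquad
\sqrt{\mu(x,y,y'|c)}=\Phi_c(x)\sqrt{\mu(y|c,x)}\sqrt{\mu(y'|c,x)}. \tag{4}
$$

The main technical step is the following classical statement, proved in the appendices.

**Proposition.** *Under the hypotheses of the theorem, the group variables of $\mu(x,y,y'|c)$, and those of $\mu(y|c,x)$, can be ordered so that each can be sampled in classical polynomial time, conditionally on the earlier ones. The total variation error, averaged over the conditioning variables with law $\mu$, is $O(N_s^3e^{-\Lambda})$.*

**Digitization.** Divide $G$ into $\mathrm{poly}(1/\delta_0)$ cells of diameter at most $\delta_0$. A basis state of a register stands for the normalized indicator function of a cell, and part (i) of the theorem refers to this identification.

There are $D=O(N_s^3)$ group variables. The function $\log\mu$ is $O(\lambda^{-2})$-Lipschitz in each of them, and so are the logarithms of its marginals and conditionals. Passing from densities to cell probabilities therefore changes any of the wave functions in (4) by $O(D\delta_0/\lambda^2)$. An inverse polynomial $\delta_0$ makes this negligible.

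**Initial state preparation.** We fill the registers one at a time, by the method of Grover and Rudolph [13]. Given the labels already written, pick uniform points in the corresponding cells, run the sampler of the Proposition polynomially many times, and form a histogram $\hat p$ for the next label. Once the random bits are fixed, $\hat p$ is a deterministic function of the earlier labels. We compute it reversibly, rotate the next register to $\sum_j\sqrt{\hat p_j}\,|j\rangle$, and uncompute it.

Let $p$ be the exact conditional distribution of the label. Since $\sum_j(\sqrt{\hat p_j}-\sqrt{p_j})^2\le\|\hat p-p\|_1$, one such step, applied to the ideal state, has mean square error $O(N_s^3e^{-\Lambda})$. The mean is over $c$ and the random bits. Errors of unitaries add in norm, so $O(D)$ steps give a mean error $O(N_s^{9/2}e^{-\Lambda/2})\ll\varepsilon$.

In this way we prepare $\sqrt{\mu(x,y,y'|c)}$. The same construction gives a unitary that maps $|x\rangle|0\rangle$ to $|x\rangle|\sqrt{\mu(\cdot|c,x)}\rangle$, with the same mean error on the input $\Phi_c$. We apply its inverse to $(x,y)$ and then to $(x,y')$. By (4), both half histories return to $|0\rangle$ and the remaining register holds $\Phi_c$. Averaging over $c$ proves (i). No reweighting or postselection is used.

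**Time evolution.** The Lipschitz bound gives $\langle\mathcal K\rangle\lesssim N_s^3\lambda^{-4}$ in $\Phi_c$. The injection multiplies the wave function by each link at most once, so the bound persists. The rest of the Hamiltonian, $H'=H-g^2\mathcal K/2a$, has norm $O(N_s^3/g^2a)$. Energy conservation then extends the bound on $\langle\mathcal K\rangle$ to all times.

Let $\mathcal P$ restrict every link to representations with Casimir at most $\mathcal K_{\max}$, as in [5]. The exact state obeys $\|(1-\mathcal P)\psi_t\|^2\le\langle\mathcal K\rangle/\mathcal K_{\max}$. Since $\mathcal P$ commutes with $\mathcal K$, Duhamel's formula gives

$$
\|\mathcal P\psi_L-e^{-iL\mathcal PH\mathcal P}\mathcal P\psi_0\|\le L\,\|H'\|\,\sup_t\|(1-\mathcal P)\psi_t\|.
$$

A polynomial $\mathcal K_{\max}$ makes this error much smaller than $\varepsilon$. Each link, and the parton, is then a register of polynomial dimension. Each local term of $\mathcal PH\mathcal P$ acts on at most four registers, so a product formula has polynomial cost [14].

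The change from cells to truncated representations is a contraction on one register. Each controlled link multiplication in the injection is, after truncation, a contraction on two registers. We implement their unitary dilations, whose errors are controlled by the same tail bound.

**Measurement.** The unitary $\mathsf S_i$ is also a product of controlled link multiplications and a shift. Its Hadamard test returns $\pm1$ with mean $\mathrm{Re}\langle\mathsf S_i\rangle$. Equations (1) and (2) give the exact relation

$$
a^2L\,\hat q=2\sum_{i=1,2}\big(\mathrm{Re}\langle\mathsf S_i\rangle_{t=0}-\mathrm{Re}\langle\mathsf S_i\rangle_{t=L}\big).
$$

With a fresh slice in every run, Hoeffding's inequality shows that $O(\varepsilon^{-2})$ runs suffice. This proves (ii).

## 4 Conclusions and outlook

We have shown that the classical background of [1] can be replaced by a thermal, interacting quantum gauge field at polynomial cost. The number of Euclidean configurations needed for a given accuracy does not grow with the volume. Euclidean methods already give the soft contribution to $\hat q$ for an eikonal parton [15]. Here the whole density matrix is prepared, so the same circuit can also be used for energy loss, the wake of the jet and transport correlators.

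The result has several limitations:

- The Euclidean ensemble is an input, and we do not bound the cost of generating it.
- The threshold $g_0$ depends on $N_\tau$ and $\sigma$, and the polynomials are not optimized. We make no claim at phenomenological couplings.
- Equation (2) is a bare lattice quantity, and $\rho$ has the usual temporal discretization error relative to the Kogut–Susskind Gibbs state. Continuum matching and vacuum subtraction are separate tasks.

The natural next steps are to include dynamical quarks and to make the estimates uniform in $N_\tau$.

## Appendix A: Typical Euclidean configurations

Put $r=\lambda\sqrt\Lambda$. We say that a statement holds *typically* if it fails with probability $O(N_s^3e^{-\Lambda})$. Note that $\Lambda$ is large when $g_0$ is small.

We cut space into cubic blocks $B$ of side $\ell$, each with a corner $o$ as its root. A *face* $F$ is the set of $\ell^2$ links that cross one side of a block. The symbol $\mathsf P$ stands for any bound $O(\ell^p)$ with an absolute exponent $p$. Only finitely many such bounds occur.

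Two block sizes are used. The first, $\ell_0$, is the power of two in $[\Lambda^2,2\Lambda^2)$, and the second is $\ell_1=\ell_0^{\kappa_1}$. Put $\zeta=\sqrt{\Lambda/\ell_1}$. We choose the integer $\kappa_1$ so large that $\zeta\mathsf P\ll1$ for $\ell=\ell_0$. We then choose $\kappa$ so large that $N_s\ge2\ell_1$ and $\lambda\mathsf P\ll\zeta$ for both sizes. Lemmas 2 and 3 hold for either size.

Transforming by $k^{-1}$ unrolls the thermal circle into a chain

$$
W_0=c,\quad W_1,\ \dots,\ W_{2n}=c^\Omega,\qquad \Omega=k^{-1}k',\quad x=W_n^k,
$$

with action $S=\sum_th(W_t,W_{t+1})$. Along any flow that multiplies links on the left by $e^{\tau J}$, the second derivatives of $S$ and of each of its terms $h$ are $O(\|J\|^2/\lambda^2)$.

**Lemma 1.** *Typically all spatial plaquettes are $1+O(r)$, and all $|W_{t+1,b}-W_{t,b}|\lesssim r$.*

*Proof.* The Wilson measure is reflection positive across lattice hyperplanes. The chessboard estimate [16] bounds the probability of an event in one unit hypercube by the $\mathcal N$-th root of the probability that its reflections occur in all $\mathcal N$ hypercubes.

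If every hypercube has a plaquette with $|U_p-1|>R$, the action is at least $\mathcal N\sigma^2R^2/8\lambda^2$. Restricting all links to $|U-1|\le\lambda$ gives $Z^{1/\mathcal N}\gtrsim\lambda^{4\dim G}$. The probability for one hypercube is therefore $O(\lambda^{-4\dim G}e^{-\sigma^2R^2/8\lambda^2})$. Take $R$ to be a large multiple of $r$. ∎

**Block gauge.** In each block, put $c$ in axial gauge, so that its links are $1+O(r\ell)$. Split their logarithms into a gradient and a field $C$ orthogonal to all gradients on the block. A second gauge transformation removes the gradient and leaves

$$
\log c_b=C_b+O(\lambda^2\mathsf P),\qquad |C_b|\le\lambda\mathsf P .
$$

Both transformations are trivial at the root and depend only on the links of $c$ inside the block. We apply them to the whole chain. Inside a block, $W_t=e^{A_t}$ with $|A_t|\le\lambda\mathsf P$.

If two such fields are gauge equivalent, the transformation between them differs from its root value by $O(\lambda\mathsf P)$. Hence

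$$
A_{2n}=\mathrm{Ad}_{\Omega_o}C+\text{gradient}+O(\lambda^2\mathsf P). \tag{5}
$$

**Lemma 2.** *Typically, in every block, $\|\mathsf RC\|\gtrsim\lambda\ell^{3/2}|\mathsf R|$ for all linear maps $\mathsf R$ of $\mathfrak g$.*

*Proof.* Choose of order $\ell^3$ links of $c$ in the block that lie off the axial tree and pairwise share no plaquette. They are independent given all the other variables. For each, let $f$ be the logarithm, in axial gauge, of a plaquette of the block that starts with this link.

Fix a unit $\xi\in\mathfrak g$, and consider the event $\mathcal A$ that $|f|\lesssim r$ and $|\langle\xi,f\rangle|\le\delta\lambda$. Multiplying the link by $e^{u\xi}$, with $|u|\lesssim\lambda$, changes $f$ by $u\xi+O(r\lambda)$. The translates of $\mathcal A$ with $u=3j\delta\lambda$, $|j|\le1/\delta$, are therefore disjoint. By the second derivative bound, the translates by $\pm u$ have total probability $\gtrsim\Pr(\mathcal A)$. Thus $\Pr(\mathcal A)\lesssim\delta$, and we fix $\delta$ so that $\Pr(\mathcal A)\le1/4$.

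By the Chernoff bound, $\mathcal A$ occurs for at most half of the links, except with probability exponentially small in $\ell^3$. Take a union bound over a net of directions whose mesh is a small multiple of $\Lambda^{-1/2}$. With Lemma 1, this gives $\sum\langle\xi,f\rangle^2\gtrsim\lambda^2\ell^3$ for every unit $\xi$. Finally, $f=dC+O(\lambda^2\mathsf P)$, and the lattice curl $d$ is bounded. ∎

Let $\Delta=\sigma^2d^*d$, where only plaquettes inside the block are included. It is bounded and annihilates gradients. Define the commuting operators

$$
\cosh\nu=1+\frac\Delta2,\qquad q_t=\frac{\sinh t\nu}{\sinh\nu},\qquad M_m=\cosh\nu-\frac{q_{m-1}}{q_m}=\frac{\cosh m\nu}{q_m}.
$$

The operator $M_m=\sinh\nu\coth m\nu$ decreases with $m$ and satisfies $M_m\ge1/m$.

We use two spaces of test fields, both of bounded dimension.

- On a block, $\mathrm{pr}_B$ is the orthogonal projection onto the fields $\mathsf RC$.
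- On a face, split the links into two classes by the parity of one transverse coordinate. For each link $b$, choose a plaquette containing $b$ and a link of the other class, and let $\tilde c_b$ be the transport along its other three sides. Typically $\tilde c_b=c_b+O(r)$. Then $\mathrm{pr}_F$ projects onto the fields spanned, on each class separately, by constants and by $b\mapsto\mathsf R\,\mathrm{Ad}_{\tilde c_b}\xi$.

Let $E$ be $\lambda^2$ times the gradient of $h(W_0,W_1)$ under left multiplication of $W_0$. Typically $|E_b|\lesssim r$.

**Lemma 3.** *Typically, for all faces and blocks,*

$$
\|\mathrm{pr}_FE\|\lesssim r, \tag{6}
$$

$$
\big\|\mathrm{pr}_B\big[E-M_{2n}C+q_{2n}^{-1}\mathrm{Ad}_{\Omega_o}C\big]\big\|\lesssim r\ell, \tag{7}
$$

$$
\big\|\mathrm{pr}_B\big[2\cosh(n\nu)A_n-C-\mathrm{Ad}_{\Omega_o}C\big]\big\|\lesssim r\ell. \tag{8}
$$

*Proof.* For (6) we use a form of Gaussian domination [17]. Let $J$ be a unit field supported on one class of a face and depending only on the other links of $c$. The map $c\mapsto e^{\tau J}c$ preserves Haar measure. Positivity gives $\rho(c,c')\le\sqrt{\rho(c,c)\rho(c',c')}$, so by Cauchy–Schwarz

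$$
\mathbb E\,e^{h(c,W_1)-h(e^{\tau J}c,W_1)}=\int dc\,\rho(c,e^{\tau J}c)\le1 .
$$

The second derivative bound turns this into $\mathbb E\,e^{-\tau\langle J,E\rangle/\lambda^2}\le e^{O(\tau^2/\lambda^2)}$. Taking $\tau=\pm r$ shows that $|\langle J,E\rangle|\lesssim r$, except with probability $2e^{-\Lambda}$. Applying this to an orthonormal basis for each class gives (6).

Next, shift the slices $0<t<2n$ by fields $J_t$ that depend only on $c$. Haar invariance gives $\mathbb E\,e^{S(W)-S(e^{\tau J}W)}=1$. In the same way, $\lambda^2|\partial_JS|\lesssim r\|J\|$ holds typically on any $c$-dependent space of bounded dimension.

For $J$ supported in a block, we linearize $\lambda^2\partial_JS$. The nonlinear terms contribute $O(\lambda^2\mathsf P)\|J\|$. Plaquettes that leave the block contribute $O(r)$ on each of $O(\ell^2)$ links. Therefore

$$
\sum_{t=1}^{2n-1}\big\langle J_t,(2+\Delta)A_t-A_{t+1}-A_{t-1}\big\rangle=O(r\ell\|J\|).
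$$

Let $f=\mathsf RC$. With $J_t=q_{2n-t}q_{2n}^{-1}f$ and with $J_t=q_{\min(t,2n-t)}f$, summation by parts reduces the left side to, respectively,

$$
\big\langle f,\,A_1-q_{2n}^{-1}(q_{2n-1}A_0+A_{2n})\big\rangle,\qquad \big\langle f,\,2\cosh(n\nu)A_n-A_0-A_{2n}\big\rangle .
$$

On the block we also have $E=\cosh(\nu)A_0-A_1$, up to $O(r\ell)$ in norm. Now insert (5). The gradient drops out, because functions of $\Delta$ preserve gradients and $f$ is orthogonal to them. This gives (7) and (8). ∎

The next step recovers the relative gauge frame of two slices. It is a synchronization problem in the sense of [18], and we use the replica symmetry familiar from Bayesian inference.

**Lemma 4.** *From $(c,x)$ one can compute in polynomial time a gauge transformation $k^*$ such that typically*

$$
|x_b-(c^{k^*})_b|\lesssim r,\qquad |k_v-zk_v^*|\lesssim\zeta,\qquad |k'_v-z'k_v^*|\lesssim\zeta
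$$

*everywhere, for two constant central elements $z,z'$. In particular $\mathrm{Ad}_{\Omega_v}=1+O(\zeta)$.*

*Proof.* Take $\ell=\ell_1$, and let $X$ be the field obtained from $x$ as $C$ was from $c$. As in (5), $X=\mathrm{Ad}_{k_o}A_n+\text{gradient}+O(\lambda^2\mathsf P)$. Define the matrix $\mathsf Y$ by $\mathrm{pr}_B[2\cosh(n\nu)X]=\mathsf YC$. It depends only on $(c,x)$. By (8) and Lemma 2,

$$
\mathsf Y=\mathrm{Ad}_{k_o}+\mathrm{Ad}_{k'_o}+O(\zeta). \tag{9}
$$

Given $(c,x)$, the halves $y$ and $y'$ are independent and identically distributed. Draw a third one, $y''$. Each of the three pairs, together with $(c,x)$, has law $\mu$, so (9) holds typically for all three. Adding two of these relations and subtracting the third gives $\mathrm{Ad}_{k_o}=\mathsf Y/2+O(\zeta)$, and likewise for $k'_o$.

A search over a net in $G$ now finds $k_o$ to within $O(\zeta)$, modulo the center. Extend this estimate along the tree of the block by $\hat k_w=x_b^{-1}\hat k_vc_b$. By Lemma 1 this adds an error $O(r\ell_1)\lesssim\zeta$. Match the central factors of adjacent blocks, along a spanning tree of blocks, by imposing the same relation approximately on one connecting link. Then $|k_v-z\hat k_v|\lesssim\zeta$ with a single $z$, and likewise for $k'$.

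Finally, find complex matrices $m_v$ with $|m_v-\hat k_v|\lesssim\zeta$ and $|m_vc_b-x_bm_w|\lesssim r$. These constraints are convex, and $z^{-1}k$ satisfies them with slack, so the ellipsoid method [19] finds a solution. Let $k_v^*$ be the point of $G$ nearest to $m_v$. This projection is Lipschitz near $G$ and commutes with left and right multiplication by $G$, so both bounds survive. ∎

## Appendix B: Convexity and proof of the Proposition

From now on $\ell=\ell_0$.

### B.1 Coordinates

Both distributions in the Proposition describe a slab with action $S_m=\sum_{t<m}h(U_t,U_{t+1})$, where $U_0=c^k$ and $U_m$ is fixed.

- For $\mu(y|c,x)$, transform the slab by $(k^*)^{-1}$ and rename $(k^*)^{-1}k$ as $k$. Here $m=n$.
- For $\mu(x,y,y'|c)$, first draw $k'$, which is Haar distributed by gauge invariance. Transform by $k'^{-1}$ and rename $k'^{-1}k$ as $k$. Here $m=2n$ and $U_m=c$.

In both cases $U_t=W_t^k$, and the law is invariant under $k\to zk$ for constant central $z$. By Lemmas 1 and 4, after such a multiplication we typically have $|k_v-1|\lesssim\zeta$ and $|U_{t,b}-c_b|\lesssim r$.

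In block gauge, introduce the coordinates

$$
k_v=e^{\varphi_v}e^{\eta_B}\quad(v\in B,\ \varphi_o=0),\qquad U_{t,b}=e^{\Gamma_{t,b}}c_b .
$$

The independent variables are $\eta$, $\varphi$ and $\Gamma_1,\dots,\Gamma_{m-1}$. For a face link from $B$ to $B'$, put $\theta_b=\eta_B-\mathrm{Ad}_{c_b}\eta_{B'}$.

The dependent field $\Gamma_0$ is analytic in $\eta_B$ and in the small quantities $\varphi$, $\theta$ and, inside blocks, $\log c_b$. Up to terms of second order in the small quantities, uniformly in $\eta_B$,

$$
\Gamma_{0,b}\simeq
\begin{cases}
\varphi_v-\varphi_w+(e^{\mathrm{ad}\,\eta_B}-1)C_b&\text{inside }B,\\[3pt]
\varphi_v-\mathrm{Ad}_{c_b}\varphi_w+\dfrac{e^{\mathrm{ad}\,\eta_B}-1}{\mathrm{ad}\,\eta_B}\,\theta_b&\text{on a face.}
\end{cases} \tag{10}
$$

Let $\Gamma_0^{\rm lin}$ be (10) with $\mathrm{ad}\,\eta_B$ set to zero, and define

$$
E^{\rm lin}=\Gamma_0^{\rm lin}-\Gamma_1+\tfrac14\sigma^2\,\partial\mathcal V(c).
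$$

Both are affine in the coordinates. For a large constant $K$, the following inequalities therefore define a convex set $\mathcal D$:

$$
|\eta_B|\le K\zeta,\qquad |\varphi_v|,\,|\theta_b|\le Kr\ell,\qquad |\Gamma^{\rm lin}_{0,b}|,\,|\Gamma_{t,b}|\le Kr\quad(0<t<m), \tag{11}
$$

$$
\|\mathrm{pr}_FE^{\rm lin}\|\le Kr,\qquad \big\|\mathrm{pr}_B\big[E^{\rm lin}-(M_{2n}-q_{2n}^{-1})C\big]\big\|\le Kr\ell. \tag{12}
$$

Under (11) we have, link by link,

$$
\Gamma_0=\Gamma_0^{\rm lin}+O(\zeta\lambda\mathsf P),\qquad \lambda^2\,\partial S_m/\partial\Gamma_0=E^{\rm lin}+O(\zeta\lambda\mathsf P). \tag{13}
$$

A typical configuration lies in $\mathcal D$. Inside a block, $|k_vc_b-c_bk_w|\lesssim r$ implies $|k_v-k_w|\lesssim r+\zeta\lambda\mathsf P\lesssim r$. Summing along paths bounds $\varphi$ and $\theta$, and (10) then bounds $\Gamma_0^{\rm lin}$. This gives (11). The force on $U_{0,b}$ is $\mathrm{Ad}_{k_v}E_b=E_b+O(\zeta r)$, so (12) follows from (6), (7), (13) and Lemma 4.

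### B.2 The Hessian

**Lemma 5.** *Suppose that $c$ satisfies the conclusions of Lemmas 1 and 2, and that $|U_{m,b}-c_b|\lesssim r$. Then the density of the slab in these coordinates is log-concave on $\mathcal D$.*

*Proof.* Dots denote derivatives along a straight line through a point of $\mathcal D$. Put $\xi_B=\dot\eta_B$ and

$$
\mathcal M=\sum_{0<t<m}\|\dot\Gamma_t\|^2+\|\dot\varphi\|^2+\|\dot\theta\|^2+\lambda^2\sum_B|\xi_B|^2 .
$$

*Expansion.* Differentiating (10) gives leading terms $u_0$ for $\dot\Gamma_0$ and $J$ for $\ddot\Gamma_0$. Inside a block, with $\xi=\xi_B$,

$$
u_0=[\xi,C]-\nabla\dot\varphi,\qquad J=[\xi,[\xi,C]].
$$

On a face, with $\Theta=\dot\theta+\frac12[\xi,\theta]$,

$$
u_0=\dot\varphi_v-\mathrm{Ad}_{c_b}\dot\varphi_w+\Theta,\qquad J=[\xi,\Theta]-\tfrac16[\xi,[\xi,\theta]].
$$

Every omitted term is suppressed by $\zeta$ or $\lambda$. More precisely,

$$
\|\dot\Gamma_0-u_0\|\le\zeta\mathsf P\sqrt{\mathcal M},\qquad \lambda\sum_b|\ddot\Gamma_{0,b}-J_b|\le\zeta\mathsf P\mathcal M,\qquad \lambda\sum_b|J_b|\le\mathsf P\mathcal M .
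$$

Set $u_t=\dot\Gamma_t$ for $0<t<m$ and $u_m=0$, and define

$$
Q_B=\sum_{t<m}\Big(\|u_{t+1}-u_t\|_B^2+\tfrac12\langle u_t,\Delta u_t\rangle_B+\tfrac12\langle u_{t+1},\Delta u_{t+1}\rangle_B\Big),\qquad Q_F=\sum_{t<m}\|u_{t+1}-u_t\|_F^2 .
$$

Let $Q$ be the sum of all $Q_B$ and $Q_F$.

All plaquettes are $1+O(r)$. As a function of the $\Gamma$'s, each term $\frac12|U_p-1|^2$ therefore has Hessian $|\dot U_p|^2$, up to $O(r)$ times the squared link velocities. We discard these squares for spatial plaquettes that cross a face, and linearize the others. The chain rule and (13) give

$$
\lambda^2\ddot S_m\ge Q+\langle E^{\rm lin},J\rangle-\zeta\mathsf P\mathcal M. \tag{14}
$$

*Lower bounds on $Q$.* Put $C'=[\xi,C]$, which is orthogonal to gradients. At fixed $u_0$, the form $Q_B$ is minimized by $u_t=q_{m-t}q_m^{-1}u_0$. Hence

$$
Q_B\ge\langle u_0,M_mu_0\rangle\ge\langle C',M_{2n}C'\rangle+\|\nabla\dot\varphi\|_B^2/m. \tag{15}
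$$

Since $\mathfrak g$ has no center, Lemma 2 gives

$$
\lambda^2\ell^3|\xi_B|^2\lesssim\|C'\|^2\lesssim Q_B. \tag{16}
$$

The effective resistance between any two sites of a three-dimensional cube is bounded independently of its size [20]. Equivalently, $|\dot\varphi_v|\lesssim\|\nabla\dot\varphi\|_B$, because $\dot\varphi_o=0$. Moreover, $u_m=0$ implies that $Q_B$ and $Q_F$ control every $\|u_t\|^2$ on their links. Writing $\bar Q_F=Q_F+Q_B+Q_{B'}$, we obtain

$$
\|\Theta\|_F^2\lesssim\ell^2\bar Q_F,\qquad \mathcal M\le\mathsf P\,Q. \tag{17}
$$

*Blocks.* Here $J$ is of the form $\mathsf RC$, and $\|J\|\lesssim|\xi|\|C'\|$. By (12) and the antisymmetry of $\mathrm{ad}\,\xi$,

$$
\langle E^{\rm lin},J\rangle_B\ge-\langle C',(M_{2n}-q_{2n}^{-1})C'\rangle-O\big(r\ell\,|\xi|\,\|C'\|\big).
$$

Since $\nu$ is bounded, there is a constant $\gamma>0$ with

$$
M_{2n}-q_{2n}^{-1}=M_{2n}\Big(1-\frac1{\cosh2n\nu}\Big)\le(1-\gamma)M_{2n}.
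$$

This margin is the Debye screening produced by thermal gluons. Using (15) and (16),

$$
\langle E^{\rm lin},J\rangle_B\ge-\big(1-\gamma+O(\sqrt{\Lambda/\ell})\big)Q_B. \tag{18}
$$

*Faces.* Put $\bar\xi^2=|\xi_B|^2+|\xi_{B'}|^2$. The links $c_b$ of one face agree up to $O(\lambda\mathsf P)$, by Lemma 1 and the block gauge. Hence $\theta_b$ is constant on the face up to $O(\zeta\lambda\mathsf P)$.

Obtain $\tilde J$ from $J$ by replacing $\theta_b$ with its value on one link, and $c_b$ with $\tilde c_b$ in $\dot\theta_b$. Then $\tilde J$ lies in the range of $\mathrm{pr}_F$, and

$$
\|J-\tilde J\|_F\lesssim r\ell\,\bar\xi^2,\qquad \|\tilde J\|_F\lesssim|\xi|\,\|\Theta\|_F+r\ell^2\bar\xi^2 .
$$

We apply (12) to $\tilde J$, and the bound $\|E^{\rm lin}\|_F\lesssim r\ell$ to $J-\tilde J$. With (16) and (17),

$$
|\langle E^{\rm lin},J\rangle_F|\lesssim r|\xi|\,\|\Theta\|_F+r^2\ell^2\bar\xi^2\lesssim\sqrt{\Lambda/\ell}\;\bar Q_F. \tag{19}
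$$

*Conclusion.* The Haar density is a product of smooth positive functions of the individual Lie algebra coordinates. The second derivative of its logarithm, multiplied by $\lambda^2$, is $O(\ell^{-3}+\lambda^2\mathsf P)\,Q$ by (16) and (17).

Each block has six faces. Combining (14) with (17)–(19), we find that $\lambda^2$ times the second derivative of minus the log-density is at least

$$
\big(\gamma-O(\sqrt{\Lambda/\ell})-\zeta\mathsf P\big)\,Q\ge\tfrac12\gamma\,Q\ge0 ,
$$

because $\ell\ge\Lambda^2$ and $\Lambda$ is large. ∎

### B.3 Sampling

Order the variables as follows: first $k'$ if it is being sampled, then $k$ at the block roots, then $k$ at the other sites, and last the links. The central factor is drawn uniformly together with the first root, and is read off from that root afterwards. Fixing an initial segment of this list fixes a subset of the coordinates $(\eta,\varphi,\Gamma)$. By Lemma 5, for typical data the conditional density on the corresponding section of $\mathcal D$ is log-concave.

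Restricting the exact conditional law to this section changes it, in total variation, by the conditional probability of leaving $\mathcal D$. By B.1, the average of this probability is $O(N_s^3e^{-\Lambda})$. The probability of atypical data, and that of a section carrying less than half of its conditional mass, are of the same order.

Every remaining section has volume at least $e^{-\mathrm{poly}}$, since the density is at most $e^{\mathrm{poly}}$. The ellipsoid method, applied to the explicit constraints (11) and (12), then rounds the section in polynomial time [19]. On a rounded convex body, a computable log-concave density whose logarithm has polynomial range can be sampled to inverse polynomial total variation error in polynomial time [21].

We return the next variable from this sample. On all other inputs we stop after the same polynomial time and return an arbitrary value. This proves the Proposition. ∎
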